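\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newproof{pf}{Proof}

\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\mathrm{ts}}

\begin{document}

\title{The distant irregularity strength conjecture holds for all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large must positive integer weights on the edges of a graph be if any two vertices at distance at most $r$ are to receive different sums of incident weights? The least possible maximum weight is the $r$-distant irregularity strength $s_r(G)$. For $r=1$ it is the subject of the 1--2--3 Conjecture, and for $r$ at least the diameter it is the classical irregularity strength. Przyby{\l}o conjectured in 2017 that $s_r(G)\leq(1+o(1))\Delta^{r-1}$ for every $r\geq 2$ and all graphs with maximum degree $\Delta$ and no isolated edges. The known bounds had leading constant $6$ in general, and $e$ under a minimum degree assumption. We prove the conjecture, together with its counterparts for proper edge colourings and proper total colourings, which were posed for $r\geq 3$. All these bounds are asymptotically optimal. For $r\geq 7$ we remove the error term altogether: $\max\{\Delta^{r-1},C\}$ weights suffice, where $C$ is an absolute constant. The proof derives the edge weights from random variables placed on the vertices, by rules designed to spread the sum of every vertex evenly, whatever its degree.
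\end{abstract}

\maketitle

\section{Introduction}
All graphs in this paper are finite and simple. If $\omega$ is a real function on the edges of a graph $G=(V,E)$, the \emph{sum} of a vertex $v$ is $s_\omega(v):=\sum_{e\ni v}\omega(e)$. We call $\omega$ a \emph{$k$-weighting} if its values lie in $[k]=\{1,\ldots,k\}$. Two different vertices at distance at most $r$ are \emph{$r$-neighbours}. The \emph{$r$-distant irregularity strength} $s_r(G)$ is the least $k$ for which some $k$-weighting gives different sums to every two $r$-neighbours. It is finite exactly when $G$ has no isolated edges. This invariant was introduced by Przyby{\l}o~\cite{Distant}, who later proposed the following~\cite{DistantMinDeg}.

\begin{conjecture}\label{ConjS}
For every $r\geq 2$, each graph $G$ with maximum degree $\Delta$ and no isolated edges satisfies $s_r(G)\leq(1+o(1))\Delta^{r-1}$.
\end{conjecture}

The invariants $s_r$ connect two well-studied problems. At one end lies the irregularity strength of Chartrand et al.~\cite{Chartrand}, where all the sums have to be different. At the other lies the 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, which says that $s_1(G)\leq 3$. Przyby{\l}o~\cite{Source} confirmed the latter for graphs of minimum degree $\delta=\Omega(\log\Delta)$, and Keusch~\cite{Keusch} proved it in full. For $r\geq 2$ no constant bound is possible. If $G$ has $n$ vertices and diameter at most $r$, then $s_r(G)\geq n/\Delta$, and Cames van Batenburg and Korsky~\cite{Moore} have recently shown that for every fixed $r$ there are such graphs with maximum degree at most $\Delta$ and $n=(1-o(1))\Delta^r$. The leading constant in Conjecture~\ref{ConjS} therefore cannot be lowered.

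The best general upper bound so far has been $s_r(G)\leq 6\Delta^{r-1}$, from~\cite{Distant}. It was improved to $(4+o(1))\Delta^{r-1}$ for graphs with $\delta\geq\ln^8\Delta$ in~\cite{DistantMinDeg}, and then to $(e+o(1))\Delta^{r-1}$ for graphs with $\delta\gg\ln\Delta$ in~\cite{Biased}. The last paper, which uses a non-uniform random weighting, is the closest predecessor of ours.

Three variants have been studied alongside $s_r$. If the weighting must be a proper edge colouring, the least $k$ is the \emph{$r$-distant sum distinguishing index} $\chi'_{\Sigma,r}(G)$. If every vertex also receives a weight from $[k]$, which is added to its sum, we obtain the \emph{$r$-distant total irregularity strength} $\ts_r(G)$. If the weights of vertices and edges must moreover form a proper total colouring, we obtain $\chi''_{\Sigma,r}(G)$. The two total invariants are finite for all graphs. It is known that $\chi'_{\Sigma,r}(G)\leq(6+o(1))\Delta^{r-1}$ for $r\geq 3$~\cite{DistantProper}, and that $6$ may be replaced with $4$ if $\delta\geq\ln^8\Delta$~\cite{DistantProperMinDeg}. The bound $(2+o(1))\Delta^{r-1}$ holds for $\ts_r$ when $r\geq 2$~\cite{DistantTotal}, and for $\chi''_{\Sigma,r}$ when $r\geq 3$~\cite{DistantTotalProper}. The two parts of the next conjecture come from~\cite{DistantProper} and~\cite{DistantTotalProper}, respectively.

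\begin{conjecture}\label{ConjProper}
For every $r\geq 3$ we have $\chi'_{\Sigma,r}(G)\leq(1+o(1))\Delta^{r-1}$ for graphs without isolated edges, and $\chi''_{\Sigma,r}(G)\leq(1+o(1))\Delta^{r-1}$ for all graphs.
\end{conjecture}

A much more precise statement is also put forward in~\cite{DistantTotalProper}.

\begin{conjecture}\label{ConjExact}
For every $r\geq 1$ there is a constant $C$ such that all graphs satisfy $\chi''_{\Sigma,r}(G)\leq\Delta^{r-1}+\Delta+C$.
\end{conjecture}

We prove Conjectures~\ref{ConjS} and~\ref{ConjProper} in full, and Conjecture~\ref{ConjExact} for all $r\geq 7$. Our bounds are uniform in $\Delta$ and $r$, and are expressed through
$$M=M(\Delta,r):=1+(\Delta-1)+\ldots+(\Delta-1)^{r-1}\leq\Delta^{r-1}.$$

\begin{theorem}\label{Main}
There is an absolute constant $C$ such that every graph $G$ with maximum degree $\Delta\geq 2$ and no isolated edges satisfies
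\begin{align*}
s_2(G)&\leq \Delta+C\Delta^{11/12}\ln\Delta,\\
s_r(G)\leq\chi'_{\Sigma,r}(G)&\leq M+CM^{3/4}\Delta^{1/4}\ln M\qquad\text{for all }r\geq 3.
\end{align*}
The first bound holds also for $\ts_2(G)$, and the second for $\ts_r(G)\leq\chi''_{\Sigma,r}(G)$. In these cases isolated edges are allowed.
\end{theorem}

\begin{corollary}\label{CorAsymptotic}
For every fixed $r\geq 2$, the largest finite value of $s_r$ among graphs with maximum degree at most $\Delta$ is $(1+o(1))\Delta^{r-1}$. The same is true of $\ts_r$ and, if $r\geq 3$, of $\chi'_{\Sigma,r}$ and $\chi''_{\Sigma,r}$.
\end{corollary}

\begin{corollary}\label{CorExact}
There is an absolute constant $C'$ such that $\chi''_{\Sigma,r}(G)\leq\max\{\Delta^{r-1},C'\}$ for every $r\geq 7$ and every graph $G$. The same bound holds for $\chi'_{\Sigma,r}(G)$ and $s_r(G)$ if $G$ has no isolated edges.
\end{corollary}

We do not settle Conjecture~\ref{ConjExact} for $r\leq 6$, nor the separate conjecture of~\cite{DistantProper} that $\chi'_{\Sigma,2}(G)\leq(2+o(1))\Delta$.

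\section{Outline of the Ideas Behind the Proof of Theorem~\ref{Main}}

We follow the plan that Przyby{\l}o used for the 1--2--3 Conjecture in~\cite{Source}. Each vertex $v$ draws a random variable $X_v$, and the weight of an edge is computed from the variables at its ends, by a rule designed to give the sums a prescribed distribution. The integers are cut into short blocks, and one shows that no vertex has too many competitors in its block. Most vertices are then moved to exact positions inside their blocks. The cost of these moves is borne by a small random set $U$, whose sums lie in reserved residue classes. Three new ingredients are needed to carry out this plan with no loss in the leading constant and no assumption on the minimum degree.

The first concerns the order in which vertices choose their positions. The basic rule gives $uv$ a high weight if $X_u+X_v\geq 1$ and a low weight otherwise, where the variables are uniform on $[0,1]$. It goes back to Frieze, Gould, Karo\'nski and Pfender~\cite{FGKP}; see also Alon and Wei~\cite{AlonWei}. It spreads the sum of $v$ over a range whose length $R(v)$ is proportional to the degree of $v$. As pointed out in~\cite{Source}, vertices with shorter ranges may then overfill the block of $v$, and this is why a biased distribution is used there. We cannot afford a bias, since in the extremal graphs the sums must fill almost the whole available range. Instead we allow blocks to be overfilled. If a competitor $u$ of $v$ is counted with multiplicity $\min\{2,R(u)/R(v)\}$, then the expected count in each block is below the length of the block. This weighted count still bounds the degeneracy of the graph of competitors, so a suitable order exists, although it need not be the order of increasing degrees.

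The second ingredient deals with small degrees, for which the basic rule produces only a few different sums. By changing the rule on a spanning star forest we make every sum \emph{exactly} uniform on a real interval. This suffices for $r\geq 3$. For $r=2$ a single variable influences too many sums compared with the length of a block. There we use two variables per vertex, one for the rough position of its sum and one for the fine position, and expose them in two rounds.

The third ingredient is the correction procedure. A vertex of small degree need not have a neighbour in $U$, so we transport the corrections along a spanning tree, cut into pieces of moderate size. Each piece imposes one linear equation on the corrections. A logarithmic number of its vertices, acting as binary digits, solve the equation modulo a power of two, and two further vertices solve it exactly.

\section{Tools}

We use the symmetric Local Lemma, see e.g.~\cite{AlonSpencer}, and the inequalities of Hoeffding~\cite{Hoeffding} and Finner~\cite{Finner}.

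\begin{theorem}[\textbf{The Local Lemma}]\label{LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq 1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[\textbf{Hoeffding's Inequality}]\label{HoeffdingTh}
If $Z$ is a sum of at most $n$ independent random variables with values in $[0,b]$, then $\PP(|Z-\EE Z|>t)\leq 2\exp(-2t^2/(nb^2))$ for every $t>0$.
\end{theorem}

\begin{theorem}[\textbf{Finner's Inequality}]\label{FinnerTh}
Let each of $f_1,\ldots,f_n$ be a bounded non-negative function of some members of a finite family of independent random variables. If every variable is used by at most $\kappa$ of the functions, where $\kappa\geq 1$, then $\EE\prod_i f_i\leq\prod_i(\EE f_i^\kappa)^{1/\kappa}$.
\end{theorem}

The last theorem gives the following version of the tail bound of Gavinsky, Lovett, Saks and Srinivasan~\cite{ReadK}.

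\begin{lemma}\label{Tail}
Let $Z=Z_1+\ldots+Z_n$, where each $Z_i\in[0,1]$ is a function of some members of a finite family of independent random variables, and every variable is used by at most $\kappa$ of the $Z_i$. If $\mu\geq\EE Z$ and $0<\gamma\leq 1$, then
$$\PP(Z\geq\EE Z+\gamma\mu)\leq\exp\left(-\frac{\gamma^2\mu}{3\kappa}\right).$$
\end{lemma}

\begin{pf}
Put $\theta=\ln(1+\gamma)\leq\gamma$. By convexity, $\EE e^{\theta Z_i}\leq 1+\gamma\EE Z_i\leq e^{\gamma\EE Z_i}$, so Theorem~\ref{FinnerTh} gives $\EE e^{\theta Z/\kappa}\leq e^{\gamma\EE Z/\kappa}$. By Markov's inequality the probability is at most
$$\exp\left(\frac{(\gamma-\theta)\EE Z-\theta\gamma\mu}{\kappa}\right)\leq\exp\left(\frac{(\gamma-(1+\gamma)\theta)\mu}{\kappa}\right).$$
Finally, $(1+\gamma)\ln(1+\gamma)-\gamma\geq\gamma^2/3$ for $0<\gamma\leq 1$. \qed
\end{pf}

The next lemma is a truncated form of a standard spectral estimate: a positive test vector bounds the largest eigenvalue of a graph, which in turn bounds the degeneracy, as in Wilf's theorem~\cite{Wilf}. For a positive function $R$ on the vertices we write
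\begin{equation}\label{cDef}
c(v,u):=\min\left\{2,\frac{R(u)}{R(v)}\right\}.
\end{equation}

\begin{lemma}\label{Degeneracy}
Let $F$ be a graph and $R$ a positive function on its vertices such that $\sum_{u\in N_F(v)}c(v,u)\leq\lambda$ for every $v$. Then every non-empty subgraph of $F$ has average degree at most $\lambda$. In particular, the vertices can be ordered so that each has at most $\lambda$ earlier neighbours.
\end{lemma}

\begin{pf}
We always have $c(v,u)+c(u,v)\geq 2$, because either one term equals $2$, or the terms are $x$ and $1/x$ for some $x>0$. Summing over the edges of a subgraph $F'$ gives $2|E(F')|\leq\lambda|V(F')|$. To get the order, put a vertex of minimum degree last, delete it, and repeat. \qed
\end{pf}

We also need two folklore facts.

\begin{lemma}\label{TreeLemma}
Let $m$ be a positive integer and $T$ a tree with at least $m$ edges. Then $T$ is an edge-disjoint union of trees $T_1,\ldots,T_n$ with at most $3m$ edges each, and $V(T)$ has a partition into sets $V_i\subseteq V(T_i)$ with $|V_i|\geq m$.
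\end{lemma}

\begin{pf}
If $T$ has at most $3m$ edges, take $T_1=T$. Otherwise root $T$, and among the vertices with at least $m$ proper descendants take one, $x$, farthest from the root. Each child of $x$ together with its descendants forms a set of at most $m$ vertices, so some union $V_1$ of these sets has $m\leq|V_1|<2m$. The tree $T_1=T[V_1\cup\{x\}]$ has $|V_1|$ edges, and $T-V_1$ is a tree with more than $m$ edges, to which we apply induction. \qed
\end{pf}

\begin{observation}\label{Affine}
Suppose that some variables receive their values one by one, in a fixed order. To keep a non-constant affine function of these variables from vanishing, it is enough to exclude one value for the last variable that has a non-zero coefficient in it.
\end{observation}

\section{Proof of Theorem~\ref{Main}}

Fix integers $r\geq 2$ and $\Delta\geq 2$, let $M=M(\Delta,r)$, and set
$$D:=\begin{cases}\Delta&\text{if }r\geq 3,\\ \lceil\Delta^{2/3}\rceil&\text{if }r=2.\end{cases}$$
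We prove the following statement, in which the sums are shifted by arbitrary integers.

\begin{proposition}\label{Shifted}
There is an absolute constant $C_0$ with the following property. Let $G=(V,E)$ be a connected graph with at least three vertices and maximum degree at most $\Delta$, and let $\varphi:V\to\mathbb{Z}$. Then there is a weighting $\omega$ of $E$ with positive integers not exceeding $M+C_0M^{3/4}D^{1/4}\ln M$ such that
$$\varphi(u)+s_\omega(u)\neq\varphi(v)+s_\omega(v)$$
for all $r$-neighbours $u,v$. If $r\geq 3$, then $\omega$ can be chosen to be a proper edge colouring.
\end{proposition}

Theorem~\ref{Main} follows by treating each component separately; note that $M=\Delta$ if $r=2$. For $s_2$ and $\chi'_{\Sigma,r}$ take $\varphi=0$. For $\ts_2$ do the same and give all vertices weight $1$. For $\chi''_{\Sigma,r}$ take a proper vertex colouring $f:V\to[\Delta+1]$, apply the proposition with $\varphi(v)=f(v)+(\Delta+1)d(v)$, and colour each edge $e$ with $\omega(e)+\Delta+1$. The extra $\Delta+1$ colours are absorbed by the error term, as $\Delta\leq M$. In the total variants, components with at most two vertices need at most three colours.

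We set up the parameters in Subsection~\ref{SubParameters}. A suitable random weighting is constructed in Subsections~\ref{SubUniform} and~\ref{SubThree} for $r\geq 3$, and in Subsection~\ref{SubTwo} for $r=2$. In Subsections~\ref{SubDistribution} and~\ref{SubU} we fix one of its outcomes and the set $U$. The sums are corrected in Subsections~\ref{SubTree}--\ref{SubFinalU}, and the corollaries are derived in Subsection~\ref{SubCorollaries}.

Below, $d(v)$, $N(v)$ and $N[v]$ are the degree, the neighbourhood and the closed neighbourhood of $v$ in $G$. We write $N^r(v)$ for the set of $r$-neighbours of $v$, and $d^r(v)=|N^r(v)|$. Counting paths that start with a given edge shows that
\begin{equation}\label{drBound}
d^r(v)\leq Md(v)\leq M^2.
\end{equation}

\subsection{Parameters, Blocks and Loads}\label{SubParameters}

We first dispose of small cases. Suppose that $d^r(v)\leq h$ for all $v$. Since $G$ is connected and has at least three vertices, for any $u\neq v$ some edge has exactly one end in $\{u,v\}$. Hence each requirement of Proposition~\ref{Shifted}, including properness, says that a non-constant affine function of the weights does not vanish. Each weight occurs in at most $4h$ of these functions, so by Observation~\ref{Affine} weights from $[4h+1]$ suffice. Taking $h=M^2$ and enlarging $C_0$, we may thus assume that $M$ exceeds any given absolute constant.

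Let $j$ be the largest integer with $2^{4j}\leq M/D$, and put
\begin{equation}\label{Parameters}
P:=2^j,\qquad \varepsilon:=\frac{j}{P},\qquad m:=200jP,\qquad L:=1200DP^2.
\end{equation}
For $r\geq 3$ we have $M\geq\Delta^2-\Delta+1$, so $D\leq 2M^{2/3}$ for every $r$. Moreover $DP^4\leq M<16DP^4$. For large $M$ this yields
\begin{equation}\label{Facts1}
j\geq\tfrac{1}{13}\log_2M,\qquad \varepsilon\leq 10^{-3},\qquad \varepsilon M\leq M^{3/4}D^{1/4}\ln M,
\end{equation}
\begin{equation}\label{Facts2}
4m+1\leq M,\qquad L\leq M,\qquad mL\leq 240000\,\varepsilon M,
\end{equation}
\begin{equation}\label{Facts3}
\varepsilon L=6mD\geq 2(D+1),\qquad \varepsilon^2L=1200Dj^2.
\end{equation}
If $|V|\leq m$, then the greedy argument above with $h=m$ finishes the proof. So we assume that $|V|>m$.

It is enough to find, for every $\varphi$, an integer weighting $\omega$ that has the required distinguishing and properness features and satisfies
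\begin{equation}\label{Goal}
-10mL\leq\omega(e)\leq(1+30\varepsilon)M+10mL\qquad\text{for all }e\in E.
\end{equation}
Indeed, we may apply this to the function $\varphi(v)+(10mL+1)d(v)$ and then add $10mL+1$ to all weights. By~(\ref{Facts1}) and~(\ref{Facts2}) the result is as claimed in Proposition~\ref{Shifted}.

A \emph{block} is a set of the form $\{iL,iL+1,\ldots,(i+1)L-1\}$ with $i\in\mathbb{Z}$. Given an \emph{initial weighting} $\omega_0:E\to\mathbb{Z}$, we call $\sigma(v):=\varphi(v)+s_{\omega_0}(v)$ the \emph{initial sum} of $v$. Given also a positive function $R$ on $V$, we use~(\ref{cDef}) to define the \emph{load} of a block $I$ at a vertex $v$:
$$\Lambda(v,I):=\sum_{u\in N^r(v)}c(v,u)\,\one[\sigma(u)\in I].$$
The next three subsections prove the following.

\begin{lemma}\label{RandomWeighting}
There are a positive function $R$ on $V$ and a random integer weighting $\omega_0$ with values in $[0,(1+30\varepsilon)M]$, determined by independent random variables $(Y_x)_{x\in V}$, such that:
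\begin{itemize}
\item[(i)] each $\sigma(v)$ is a function of $(Y_x)_{x\in S(v)}$ for a set $S(v)\subseteq N[v]$, and each vertex lies in at most $D+1$ of the sets $S(v)$;
\item[(ii)] $\EE\Lambda(v,I)\leq(1-6\varepsilon)L$ for every vertex $v$ and every block $I$;
\item[(iii)] if $r\geq 3$, then $\omega_0$ is always a proper edge colouring.
\end{itemize}
\end{lemma}

With weights in this range we have $\sigma(u)\in[\varphi(u),\varphi(u)+2M^2]$. Call a block \emph{relevant} for $v$ if it meets this interval for some $u\in N^r(v)$. By~(\ref{drBound}) at most $3M^4$ blocks are relevant for $v$, and all other blocks have load $0$ at $v$.

We shall apply the Local Lemma three times. Each time there is one event for every vertex, and we may take
\begin{equation}\label{LLLParameters}
p=4M^4e^{-j^2},\qquad d=8M^6.
\end{equation}
By~(\ref{Facts1}), $ep(d+1)\leq 1$ for large $M$. This value of $d$ is valid whenever the event of $v$ is determined by independent variables attached to vertices at distance at most $r+1$ from $v$. Indeed, $2r+2\leq 3r$, and by~(\ref{drBound}) a ball of radius $3r$ has at most $(M^2+1)^3\leq 8M^6$ vertices.

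\subsection{A Random Weighting with Exactly Uniform Sums}\label{SubUniform}

Take an inclusion-minimal set of edges covering $V$. It forms a spanning forest of stars, each with at least one edge; we call its edges \emph{star edges}. In a star with a single edge we declare either end to be the centre.

Give each vertex $v$ a variable $X_v$. Give each centre $x$, with $n_x$ leaves, further variables $\xi_x$ and $X_{x,1},\ldots,X_{x,n_x-1}$. All these variables are independent and uniform on $[0,1]$. Let $Y_v$ be the tuple of variables given to $v$. For a centre $x$ put
$$Z_x:=\xi_x+\sum_{i=1}^{n_x-1}\one[X_x+X_{x,i}\geq 1],$$
and define $w:E\to[0,1]$ by
\begin{equation}\label{RuleThree}
w(uv):=\begin{cases}Z_x/n_x&\text{if $uv$ belongs to the star with centre $x$},\\ \one[X_u+X_v\geq 1]&\text{if $uv$ is not a star edge}.\end{cases}
\end{equation}
The weight of $uv$ depends only on $Y_u$ and $Y_v$.

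\begin{lemma}\label{Uniform}
For every $v\in V$, the sum $s_w(v)$ is uniformly distributed on $[0,d(v)]$.
\end{lemma}

\begin{pf}
If $X,X_1,\ldots,X_{n-1}$ are independent and uniform on $[0,1]$, then the number of indices $i$ with $X+X_i\geq 1$ is uniform on $\{0,\ldots,n-1\}$, since it records the rank of $X$ among $X,1-X_1,\ldots,1-X_{n-1}$. Adding an independent uniform variable on $[0,1]$ gives a uniform variable on $[0,n]$.

In particular, $Z_x/n_x$ is uniform on $[0,1]$. Let $v$ be a leaf of the star with centre $x$. Its other $d(v)-1$ edges contribute a count of the above form. This count depends only on the variables $X_u$ with $u\in N[v]\smallsetminus\{x\}$, so it is independent of $Z_x$. Hence $s_w(v)$ is uniform on $[0,d(v)]$.

At a centre $x$ the star edges contribute $Z_x$ in total. So $s_w(x)$ is $\xi_x$ plus a count of the above form, with $X=X_x$ and with $(n_x-1)+(d(x)-n_x)=d(x)-1$ other variables. It is therefore uniform on $[0,d(x)]$. \qed
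\end{pf}

\subsection{Initial Weights for $r\geq 3$}\label{SubThree}

Here $D=\Delta$. Let $q:=\Delta+1$, let $K$ be the least multiple of $q$ with $K\geq(1+20\varepsilon)M$, and put $R(v):=Kd(v)$. By~(\ref{drBound}),
\begin{equation}\label{Slack}
d^r(v)\leq\frac{R(v)}{1+20\varepsilon}\leq(1-15\varepsilon)R(v).
\end{equation}

We round $(K/q)w$, with $w$ from~(\ref{RuleThree}), to a weighting $\nu:E\to\{0,\ldots,K/q\}$. Only star edges need rounding. If the edges $e_1,\ldots,e_n$ of a star have the common value $\tau=(K/q)w(e_i)$, set $\nu(e_i):=\lfloor i\tau\rfloor-\lfloor(i-1)\tau\rfloor$. Each $\nu(e_i)$ is $\lfloor\tau\rfloor$ or $\lceil\tau\rceil$, and together they add up to $\lfloor n\tau\rfloor$. Thus
\begin{equation}\label{Rounding}
|q\,s_\nu(v)-Ks_w(v)|<q\qquad\text{for all }v\in V.
\end{equation}
By Vizing's theorem we may fix a proper edge colouring $\psi:E\to\{0,\ldots,q-1\}$. Define
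$$\omega_0(e):=q\,\nu(e)+\psi(e).$$
Adjacent edges have different weights modulo $q$, which gives~(iii). By~(\ref{Facts2}) and~(\ref{Facts3}), $0\leq\omega_0(e)\leq(1+20\varepsilon)M+2q\leq(1+21\varepsilon)M$. Property~(i) holds with $S(v)=N[v]$.

By~(\ref{Rounding}), the event $\sigma(u)\in I$ forces $Ks_w(u)$ into a fixed interval of length $L+2q\leq(1+\varepsilon)L$. By Lemma~\ref{Uniform} its probability is at most $(1+\varepsilon)L/R(u)$. Since $c(v,u)\leq R(u)/R(v)$, we obtain from~(\ref{Slack}) that
$$\EE\Lambda(v,I)\leq(1+\varepsilon)L\,\frac{d^r(v)}{R(v)}\leq(1-6\varepsilon)L.$$
This proves Lemma~\ref{RandomWeighting} for $r\geq 3$.

\subsection{Initial Weights for $r=2$}\label{SubTwo}

Now $M=\Delta$ and $D=\lceil\Delta^{2/3}\rceil$. As in~\cite{DistantTotalProper}, we split the vertices by degree. Call $v$ \emph{big} if $d(v)\geq D$ and \emph{small} otherwise. Let $B$ be the set of big vertices and $d_B(v):=|N(v)\cap B|$. Put
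$$K:=(1+20\varepsilon)\Delta,\qquad R(v):=K\big(d_B(v)+\varepsilon d(v)\big),\qquad Q:=\varepsilon KD.$$
We have $d^2(v)\leq\sum_{u\in N(v)}d(u)\leq\Delta d_B(v)+Dd(v)$, and $D\leq\varepsilon\Delta$ by~(\ref{Facts2}) and~(\ref{Facts3}). So~(\ref{Slack}) holds again. Since $P^4\leq\Delta/D$ and $D^3\geq\Delta^2$, we also have
\begin{equation}\label{FactsTwo}
\varepsilon^4D^2\geq j^4\Delta,\qquad\text{and hence}\qquad\varepsilon Q\geq j^2\Delta^{3/2}\geq L+\Delta.
\end{equation}

For a big vertex $v$ fix a set $E_v$ of exactly $D$ edges incident with $v$. For a small vertex $v$ let $E_v$ consist of all its edges. Let $X_v$ (for $v\in B$) and $Y_v$ (for $v\in V$) be independent and uniform on $[0,1]$. For an edge $e=uv$ define
$$g(e):=\begin{cases}\one[X_u+X_v\geq 1]&\text{if $u$ and $v$ are big},\\ Y_u&\text{if $u$ is small and $v$ is big},\\ 0&\text{if $u$ and $v$ are small},\end{cases}$$
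\begin{equation}\label{RuleTwo}
w(e):=Kg(e)+\varepsilon K\sum_{x\in e\cap B}X_x+\varepsilon K\sum_{x\in e:\ e\in E_x}Y_x,\qquad \omega_0(e):=\lfloor w(e)\rfloor.
\end{equation}
Then $0\leq\omega_0(e)\leq(1+4\varepsilon)K\leq(1+30\varepsilon)M$. The variable $Y_x$ affects only the edges in $E_x$. So, for any fixed value of $X=(X_v)_{v\in B}$, property~(i) holds with $S(v)=\{v\}\cup\{x\in N(v):vx\in E_x\}$. It remains to choose $X$ so that~(ii) holds.

The coefficient of $Y_u$ in $s_w(u)$ is $R(u)$ if $u$ is small, and $Q$ if $u$ is big. Rounding the at most $D$ weights that depend on $Y_u$ lowers the sum by at most $D$. Conditioning on all variables other than $Y_u$, and using $D\leq\varepsilon L$, we get for every block $I$ and every value of $X$:
\begin{equation}\label{Fine}
\PP(\sigma(u)\in I\mid X)\leq\begin{cases}(1+\varepsilon)L/R(u)&\text{if $u$ is small},\\ (1+\varepsilon)L/Q&\text{if $u$ is big}.\end{cases}
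\end{equation}

We next show that $X_u$ determines the rough position of the sum of a big vertex $u$. For $x\in N(u)$ let $w_u(x):=w(ux)-\varepsilon KY_u\one[ux\in E_u]$. This number lies in $[0,2K]$ and depends only on $X_u$ and the variables of $x$. Given $X_u$, these numbers are therefore independent. Since $\PP(X_u+X_x\geq 1\mid X_u)=X_u$ for big $x$, we have
$$\EE\Big(\sum_{x\in N(u)}w_u(x)\ \Big|\ X_u\Big)=R(u)X_u+\alpha_u$$
for a constant $\alpha_u$. Consider the event
$$\mathcal{N}_u:\quad\Big|\sum_{x\in N(u)}w_u(x)-R(u)X_u-\alpha_u\Big|>\varepsilon Q.$$
By Hoeffding's Inequality, applied conditionally on $X_u$, and by~(\ref{FactsTwo}),
$$\PP(\mathcal{N}_u)\leq 2\exp\left(-\frac{\varepsilon^4D^2}{2\Delta}\right)\leq 2e^{-j^4/2}.$$
By Markov's inequality, the condition
\begin{equation}\label{Noise}
\PP(\mathcal{N}_u\mid X)\leq e^{-j^2}
\end{equation}
thus fails with probability at most $2e^{j^2-j^4/2}\leq e^{-j^2}$. It depends only on the $X_x$ with $x\in N[u]$.

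The sum $\sigma(u)$ equals $\varphi(u)+\sum_xw_u(x)+QY_u$ minus a rounding error in $[0,\Delta]$. So if $\sigma(u)\in I$ and $\mathcal{N}_u$ does not occur, then $R(u)X_u$ lies in a fixed interval $J(u,I)$ of length
$$L+Q+2\varepsilon Q+\Delta\leq(1+3\varepsilon)Q,$$
where we used~(\ref{FactsTwo}). Together with~(\ref{Fine}) this gives, for big $u$,
\begin{equation}\label{TwoScales}
\PP(\sigma(u)\in I\mid X)\leq\frac{(1+\varepsilon)L}{Q}\,\one[R(u)X_u\in J(u,I)]+\PP(\mathcal{N}_u\mid X).
\end{equation}

For a vertex $v$ and a block $I$ we shall require that
\begin{equation}\label{Rough}
\sum_{u\in N^2(v)\cap B}c(v,u)\,\one[R(u)X_u\in J(u,I)]\leq(1+3\varepsilon)Q\,\frac{|N^2(v)\cap B|}{R(v)}+\varepsilon Q.
\end{equation}
The summands on the left are independent and lie in $[0,2]$. The expectation of their sum is at most the first term on the right, which is at most $Q$ by~(\ref{Slack}). Apply Lemma~\ref{Tail} to half of this sum, with $\kappa=1$, $\mu=Q/2$ and $\gamma=\varepsilon$. As $Q\geq L$, we see from~(\ref{Facts3}) that~(\ref{Rough}) fails with probability at most $e^{-\varepsilon^2Q/6}\leq e^{-j^2}$.

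Let $A_{1,v}$ be the event that~(\ref{Noise}) fails for some $u\in N^2(v)\cap B$, or that~(\ref{Rough}) fails for some block relevant for $v$. It has probability at most $4M^4e^{-j^2}$ and is determined by the $X_x$ with $x$ at distance at most $3$ from $v$. By the Local Lemma with~(\ref{LLLParameters}) we may fix $X$ so that no $A_{1,v}$ occurs. Then, for every $v$ and every block $I$ relevant for $v$, inequalities (\ref{Fine})--(\ref{Rough}) and~(\ref{Slack}) give
\begin{align*}
\EE(\Lambda(v,I)\mid X)&\leq(1+\varepsilon)L\left((1+3\varepsilon)\frac{d^2(v)}{R(v)}+\varepsilon\right)+2M^2e^{-j^2}\\
&\leq(1+\varepsilon)(1-11\varepsilon)L+1\leq(1-6\varepsilon)L.
\end{align*}
This completes the proof of Lemma~\ref{RandomWeighting}.

\subsection{Distribution of Initial Sums}\label{SubDistribution}

From now on $r\geq 2$ is arbitrary, and $R$ and $\omega_0$ are as in Lemma~\ref{RandomWeighting}. We want to have
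\begin{equation}\label{LoadBound}
\Lambda(v,I)\leq(1-5\varepsilon)L
\end{equation}
for all $v$ and $I$. By~(i) and~(ii), Lemma~\ref{Tail} applies to $\Lambda(v,I)/2$ with $\kappa=2D$, $\mu=L/2$ and $\gamma=\varepsilon$. So, by~(\ref{Facts3}), inequality~(\ref{LoadBound}) fails with probability at most
$$\exp\left(-\frac{\varepsilon^2L}{12D}\right)=e^{-100j^2}.$$
Let $A_{2,v}$ be the event that~(\ref{LoadBound}) fails for some block relevant for $v$. It is determined by the $Y_x$ with $x$ at distance at most $r+1$ from $v$. By the Local Lemma with~(\ref{LLLParameters}), some outcome $\omega_0$ satisfies~(\ref{LoadBound}) for all $v$ and $I$. We fix this outcome, and with it the initial sums $\sigma(v)$.

\subsection{Choosing $U$}\label{SubU}

Let $T$ be a spanning tree of $G$. It has at least $m$ edges, so Lemma~\ref{TreeLemma} provides trees $T_1,\ldots,T_n$ and a partition $V=V_1\cup\ldots\cup V_n$ with $V_i\subseteq V(T_i)$ and $m\leq|V_i|\leq 3m+1$. We look for a set $U$ with exactly $j+2$ vertices in each $V_i$ such that, for every vertex $v$ and every block $I$,
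\begin{equation}\label{ULoad}
\sum_{u\in N^r(v)\cap U}c(v,u)\,\one[\sigma(u)\in I]\leq\frac{4jL}{m}=\frac{L}{50P}.
\end{equation}

Choose the sets $U\cap V_i$ uniformly and independently. Each vertex lies in $U$ with probability at most $2j/m$, so by~(\ref{LoadBound}) the left side of~(\ref{ULoad}) has expectation at most $2jL/m=12DP$. The contributions of the sets $V_i$ are independent, and each is at most $2(j+2)\leq 4j$. Divide them by $4j$ and apply Lemma~\ref{Tail} with $\kappa=\gamma=1$ and $\mu=3DP/j$. It shows that~(\ref{ULoad}) fails with probability at most $e^{-DP/j}\leq e^{-j^2}$.

Let $A_{3,v}$ be the event that~(\ref{ULoad}) fails for some block relevant for $v$. It depends on the choices made in at most $M^2$ of the sets $V_i$, and each such choice affects at most $(3m+1)M^2\leq M^3$ of these events. The Local Lemma with~(\ref{LLLParameters}) thus yields the required set $U$.

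Fix such a set, put $W:=V\smallsetminus U$, and name the vertices of $U\cap V_i$ in any way as
$$a_i,\quad b_i,\quad x_{i,0},\ldots,x_{i,j-1}.$$
We call the $x_{i,l}$ \emph{digit vertices}.

\subsection{Moving Sums along the Tree}\label{SubTree}

Let $\eta:V\to\{-1,1\}$ be a proper $2$-colouring of $T$. Call an integer vector $(z_v)_{v\in V}$ \emph{balanced} if
\begin{equation}\label{Balanced}
\sum_{v\in V_i}\eta(v)z_v=0\qquad\text{for }i=1,\ldots,n.
\end{equation}
Given such a vector, define $y:E\to\mathbb{Z}$ as follows. Outside $T$ let $y=0$. For $e\in E(T_i)$ take an end $x$ of $e$, let $\Gamma$ be the vertex set of the component of $T_i-e$ containing $x$, and put
\begin{equation}\label{yDef}
y(e):=\eta(x)\sum_{u\in\Gamma\cap V_i}\eta(u)z_u.
\end{equation}
By~(\ref{Balanced}), both ends of $e$ give the same value. For $v\in V(T_i)$, evaluate~(\ref{yDef}) on each edge of $T_i$ at $v$ using its other end. The total is $-\eta(v)\sum_{u\in V_i\smallsetminus\{v\}}\eta(u)z_u$, which is $z_v$ if $v\in V_i$ and $0$ otherwise. Hence the weighting $\omega:=\omega_0+y$ gives each vertex $v$ the \emph{final sum}
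$$t(v):=\varphi(v)+s_\omega(v)=\sigma(v)+z_v.$$

We regard the $z_v$ with $v\notin\{b_1,\ldots,b_n\}$ as free variables, and let~(\ref{Balanced}) determine the $z_{b_i}$. Then $\omega(e)$ is constant for $e\notin E(T)$, and is an affine function of the free variables from $V_i$ for $e\in E(T_i)$. We shall choose the free variables one by one: first in $W$, then at the digit vertices, and finally at the vertices $a_i$. The order within each group will depend only on the data fixed so far.

If $r\geq 3$, we must keep $\omega$ proper. For adjacent edges $e,e'$, the affine function $\omega(e)-\omega(e')$ is non-zero at $z=0$, by Lemma~\ref{RandomWeighting}(iii). If it is constant, there is nothing to do, and otherwise we use Observation~\ref{Affine}. A variable from $V_i$ occurs in this function only if $e$ or $e'$ belongs to $T_i$, and there are at most $3m\cdot 2\Delta=\varepsilon L$ such pairs, by~(\ref{Facts3}). So $\omega$ will be proper provided that each free variable avoids a set of at most $\varepsilon L$ values, known at the moment of its choice. We call these values \emph{improper}. For $r=2$ no value is improper.

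\subsection{Final Sums in $W$}\label{SubFinalW}

Call an integer \emph{reserved} if it is congruent modulo $P$ to one of
$$0,\quad\pm1,\quad\pm2,\quad\pm(2+2^l)\quad(0\leq l<j).$$
These are at most $2j+5\leq 3j$ residues. As $P$ divides $L$, each block contains at most $3\varepsilon L$ reserved integers.

Let $F_1$ be the graph on $W$ that joins two $r$-neighbours if their initial sums lie in the same block. By~(\ref{LoadBound}) and Lemma~\ref{Degeneracy}, we can order $W$ so that each vertex has at most $(1-5\varepsilon)L$ earlier neighbours in $F_1$. Following this order, choose $t(v)$ in the block of $\sigma(v)$ so that it is not reserved, it differs from the final sums of the earlier neighbours of $v$ in $F_1$, and $z_v$ is not improper. This is possible because
$$3\varepsilon L+(1-5\varepsilon)L+\varepsilon L<L.$$
No sum leaves its block, so all $r$-neighbours in $W$ now have different final sums. Moreover,
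\begin{equation}\label{zW}
|z_v|<L\qquad\text{for }v\in W.
\end{equation}

\subsection{Final Sums in $U$}\label{SubFinalU}

With the sums in $W$ fixed, condition~(\ref{Balanced}) takes the form
\begin{equation}\label{Equation}
\eta(a_i)t(a_i)+\eta(b_i)t(b_i)+\sum_{l=0}^{j-1}\eta(x_{i,l})t(x_{i,l})=\theta_i
\end{equation}
for a known integer $\theta_i$. As $P=2^j$, there are $\beta_{i,l}\in\{0,1\}$ with
$$\theta_i-1-2j\equiv\sum_{l=0}^{j-1}\beta_{i,l}2^l\pmod P.$$
We shall require that
\begin{equation}\label{Residues}
t(x_{i,l})\equiv\eta(x_{i,l})(2+\beta_{i,l}2^l),\qquad t(a_i)\equiv 0\pmod P.
\end{equation}
Then~(\ref{Equation}) forces $t(b_i)\equiv\eta(b_i)\pmod P$. All final sums in $U$ will thus be reserved, and so different from those in $W$. Since $2\leq 2+\beta_{i,l}2^l\leq 2+P/2<P-1$, the sum of a digit vertex will differ from the sums of all the vertices $a_{i'}$ and $b_{i'}$. Also $t(a_i)\neq t(b_i)$. It remains to separate digit vertices from one another, and to separate different pairs $\{a_i,b_i\}$.

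For a digit vertex $v$ we choose
\begin{equation}\label{zDigit}
0\leq z_v<PL.
\end{equation}
Exactly $L$ such values satisfy~(\ref{Residues}). Let $F_2$ join two digit vertices $u,v$ if they are $r$-neighbours and $|\sigma(u)-\sigma(v)|\leq PL$; other $r$-neighbours among them cannot get equal sums. The integers within distance $PL$ of $\sigma(v)$ meet at most $3P$ blocks. So by~(\ref{ULoad}), Lemma~\ref{Degeneracy} applies to $F_2$ with $\lambda=3L/50$. We follow the resulting order. As $3L/50+\varepsilon L<L$, each digit vertex can avoid both the improper values and the final sums of its earlier neighbours in $F_2$.

Finally, we choose
\begin{equation}\label{zA}
0\leq z_{a_i}<mL.
\end{equation}
Exactly $mL/P=200jL$ such values satisfy~(\ref{Residues}). For any of them, (\ref{Balanced}), (\ref{zW}), (\ref{zDigit}) and~(\ref{zA}) give
\begin{equation}\label{zB}
|z_{b_i}|\leq\sum_{v\in V_i\smallsetminus\{b_i\}}|z_v|\leq 3mL+jPL+mL\leq 5mL.
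\end{equation}
Let $F_3$ be the graph on $\bigcup_i\{a_i,b_i\}$ that joins two $r$-neighbours $u,v$ if $|\sigma(u)-\sigma(v)|\leq 10mL$. Again, other $r$-neighbours in this set cannot get equal sums. The integers within distance $10mL$ of $\sigma(v)$ meet at most $21m$ blocks. By~(\ref{ULoad}) and Lemma~\ref{Degeneracy}, every non-empty subgraph of $F_3$ has average degree at most $21m\cdot 4jL/m=84jL$. Hence, in the subgraph induced by any non-empty collection of pairs $\{a_i,b_i\}$, some pair has degree sum at most $168jL$. Putting such a pair last and repeating, we order the pairs so that each is joined to the earlier ones by at most $168jL$ edges of $F_3$.

We choose the $z_{a_i}$ in this order. Both $t(a_i)$ and $t(b_i)$ are injective functions of $z_{a_i}$, so each edge to an earlier pair excludes at most one value. Since $168jL+\varepsilon L<200jL$, some value that is not improper remains available.

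All $r$-neighbours in $G$ now have different final sums, and $\omega$ is proper if $r\geq 3$. By~(\ref{yDef}) and~(\ref{zB}), $|y(e)|\leq 10mL$ for every edge $e$, so $\omega$ satisfies~(\ref{Goal}). This proves Proposition~\ref{Shifted}, and hence Theorem~\ref{Main}. \qed

\subsection{Deriving the Corollaries}\label{SubCorollaries}

The upper bounds in Corollary~\ref{CorAsymptotic} follow from Theorem~\ref{Main} and the inequality $M\leq\Delta^{r-1}$. For the lower bounds, take a graph from~\cite{Moore} with maximum degree at most $\Delta$, diameter at most $r$ and $(1-o(1))\Delta^r$ vertices. In each of the four variants, weights from $[k]$ produce sums in $[k(\Delta+1)]$, and these must all be different. Hence $k\geq(1-o(1))\Delta^{r-1}$.

In Corollary~\ref{CorExact} we may assume that $\Delta\geq 2$. Put $H:=\Delta^{r-1}$. Since $M(\Delta,i+1)=1+(\Delta-1)M(\Delta,i)\leq\Delta M(\Delta,i)$, we have
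$$M\leq\Delta^{r-3}(\Delta^2-\Delta+1)\leq H-\frac{H}{2\Delta}.$$
For $r\geq 7$ we have $(r-6)/4\geq(r-1)/24$, and so
$$CM^{3/4}\Delta^{1/4}\ln M\leq\frac{H}{\Delta}\cdot C\Delta^{-(r-6)/4}\ln H\leq\frac{H}{\Delta}\cdot CH^{-1/24}\ln H.$$
The right side is at most $H/(2\Delta)$ once $H$ exceeds an absolute constant, and then the bound of Theorem~\ref{Main} is at most $H$. For smaller $H$ that bound is itself at most an absolute constant. \qed

\end{document}
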